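\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\V}{\mathcal V}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\pf}{\noindent\textbf{Proof : }}
\newcommand{\epf}{$\Box$\bigskip}

\title{Semisimplicity and monodromy\\ on the overconvergent site}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which morphisms to a smooth affine variety preserve the semisimplicity of modules of finite presentation on the overconvergent site: only the dominant ones and the constant ones do.
In particular, the pull-back theorem of Simpson and Mochizuki has no analogue for general overconvergent isocrystals.
We also show that monodromy groups can be prescribed along any finite configuration of subvarieties, after a finite \'etale covering, and along infinitely many members of a pencil.

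\medskip\noindent
Mathematics Subject Classification: 14F30, 12H25
\end{abstract}

\tableofcontents

\section*{Introduction}

Over the complex numbers, the inverse image of a semisimple integrable connection by any morphism of smooth varieties is again semisimple.
This is due to Simpson in the projective case (\cite{Simpson}) and to Mochizuki in general (\cite{Mochizuki}).
It belongs to the circle of Kashiwara's conjecture, according to which every simple coefficient behaves as if it were pure.
No condition on the singularities or on the exponents is needed.
For local systems, Drinfeld found an approach to this conjecture through characteristic $p$ (\cite{Drinfeld}).

In rigid cohomology, the role of integrable connections is played by overconvergent isocrystals.
Le Stum showed in \cite{LeStumSite} that they are exactly the modules of finite presentation on the overconvergent site, and one of his motivations was the overconvergence of the Gauss--Manin connection, recently proved by Qin (\cite{Qin}).
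The next question is whether this category of coefficients has the purity properties of its complex model.
For objects with a Frobenius structure over a finite field, weights are available (\cite{Abe}, \cite{AbeEsnault}; see also \cite{DAddezio}).
We show that the answer is negative for the whole category, and we determine the extent of the failure on affine varieties.

Our main result is Theorem \ref{main}:

\begin{quote}
\emph{Let $f : Y \to X$ be a morphism of smooth connected varieties with $X$ affine. Then $f^*$ takes semisimple overconvergent isocrystals to semisimple ones if and only if $f$ is dominant or constant.}
\end{quote}

We also prove two statements about monodromy groups.
Theorem \ref{config} concerns finitely many subvarieties of an affine variety and groups generated by integral cocharacters.
It says that, after a finite \'etale covering, the obvious inclusions are the only relations between the monodromy groups along the subvarieties.
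Theorem \ref{pencil} concerns the curves $\Gm \times \{c\}$ in $\Gm^2$, with $c \in \overline{\mathbf F}_p^\times$.
Choose for each $c$, in an arbitrary way, a connected subgroup of $\GL_d$ containing the diagonal torus.
Then there is a simple overconvergent isocrystal of rank $d$ having these groups as monodromy groups along these curves.
Thus a simple coefficient may have no semisimple fiber at all over $\overline{\mathbf F}_p$, and the dimension of $H^0$ of the fibers of a coefficient need not be a constructible function.

Here is the method.
If $\mu$ is a cocharacter, then $\mu(x^{p^N})$ has a very large degree but a very small logarithmic derivative.
An infinite product of such matrices diverges, but its logarithmic derivative converges on the whole analytic torus when the exponents $N$ grow fast enough.
This gives an overconvergent connection.
We compute its monodromy at Dwork's generic point, by comparing the degree of a rational function with the size of its derivative.
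On a subvariety where one of the coordinates equals $1$, the corresponding factors disappear, and the group drops as we please.

The construction has several ancestors.
Infinite products of matrices in $x^{p^N}$ are the tool of Matzat and van der Put for the inverse problem for iterative differential equations in characteristic $p$ (\cite{MatzatPut}).
Taking a rapidly convergent limit of conjugates of a trivial object is the method of Anosov and Katok (\cite{AnosovKatok}).
Running through all the points of $\overline{\mathbf F}_p$, as in section \ref{pencils}, is a device used for stratified bundles by Esnault and Langer (\cite{EsnaultLanger}).
It is well known that Liouville exponents spoil finiteness in higher degree as well as the local theory of Christol and Mebkhout (\cite{ChristolMebkhout}).
Finally, the positive half of the main theorem is a formal consequence of results of Kedlaya and Lazda.

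\section*{Warning}

These results fall short of a complete $p$-adic answer to Kashiwara's question.
Our counterexample has Liouville exponents.
We prove nothing about non-dominant morphisms to proper varieties, or about the subcategory of coefficients with non-Liouville exponents.
Nor do we decide whether the Gauss--Manin isocrystal of a semisimple coefficient along a smooth projective morphism is semisimple.

\section*{Conventions}

We fix a complete discretely valued field $K$ of characteristic zero, with valuation ring $\V$ and algebraically closed residue field $k$ of characteristic $p>0$.
We set $|p| = 1/p$, so that $|j| \geq 1/j$ for every positive integer $j$.
Varieties are reduced and quasi-projective over $k$.
Vectors and matrices carry the maximum norm.
If $\partial$ is a derivation, we write $\partial^{[j]} := \partial^j/j!$, and we use the same notation with multi-indices.
The group \emph{generated} by some cocharacters is the smallest closed subgroup containing their images. It is connected.

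%
%
\section{Dominant morphisms}

A \emph{coefficient} on a variety $X$ is a module of finite presentation on the overconvergent site of $X/\V$ or, equivalently by \cite{LeStumSite}, an overconvergent isocrystal on $X/K$.
We will use the following known facts, in which $X$ is smooth and connected.

\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item Coefficients on $X$ form a Tannakian category over $K$, and each $x \in X(k)$ defines a fiber functor (\cite{Crew}).
The \emph{monodromy group} $G(E) \subset \GL(E_x)$ is the group of the tensor subcategory generated by $E$.
Its dimension does not depend on $x$.
For a morphism $f$ of smooth connected varieties, we have $G(f^*E) \subset G(E)$ at compatible base points.

\item If $U \subset X$ is a dense open subset, restriction to $U$ is fully faithful, and every subobject of $E_{|U}$ extends to a subobject of $E$ (\cite{Kedlaya}, Theorem 5.2.1 and Proposition 5.3.1).

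\item Coefficients satisfy effective descent for proper surjective morphisms (\cite{Lazda}).
In particular, Galois descent holds, and a finite universal homeomorphism induces an equivalence of categories.

\item A finite \'etale morphism has a direct image functor on coefficients, which commutes with base change (\cite{Tsuzuki}, section 5).
\end{enumerate}

It follows from (b) that $E$ is semisimple if and only if $E_{|U}$ is.

\begin{lem} \label{etale}
Let $g : X' \to X$ be a finite \'etale morphism of smooth connected varieties.
A coefficient $E$ on $X$ is semisimple if and only if $g^*E$ is.
A coefficient $F$ on $X'$ is semisimple if and only if $g_*F$ is.
\end{lem}

\pf
Assume first that $g$ is Galois.
If $E$ is simple, the socle of $g^*E$ is a nonzero subobject stable under the Galois group.
It descends to $X$ and is therefore all of $g^*E$.
Conversely, if $g^*E$ is semisimple and $E' \subset E$, we may average a projector of $g^*E$ onto $g^*E'$ over the Galois group and descend it.

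In general, let $X''$ be a Galois closure of $X'$ over $X$.
It is Galois over both $X$ and $X'$, and the first assertion follows.
The inverse image of $g_*F$ on $X''$ is the direct sum of the inverse images of $F$ by all the $X$-morphisms $X'' \to X'$.
Thus the second assertion follows from the first.
\epf

\begin{prop} \label{dominant}
Let $f : Y \to X$ be a dominant morphism of smooth connected varieties.
A coefficient $E$ on $X$ is semisimple if and only if $f^*E$ is.
\end{prop}

\pf
We spread out a closed point of the generic fiber of $f$.
This gives a dense open subset $U \subset X$, a connected finite \'etale covering $U_1 \to U$, a finite universal homeomorphism $U_2 \to U_1$ with $U_2$ smooth, and an $X$-morphism $U_2 \to Y$.
Let $Y_1$ be the connected component of $Y \times_X U_1$ which receives $U_2$.
It is finite \'etale over $f^{-1}(U)$.
The morphisms $U_2 \to Y_1 \to U_1$ give inclusions
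$$
G(E_{|U_2}) \subset G(E_{|Y_1}) \subset G(E_{|U_1}),
$$
and the outer groups are equal by (c).
Hence $E_{|U_1}$ is semisimple if and only if $E_{|Y_1}$ is.
By (b) and Lemma \ref{etale}, the first condition means that $E$ is semisimple and the second that $f^*E$ is.
\epf

%
%
\section{Lacunary products}

We work on the torus $\Gm^r$ with coordinates $x_1, \ldots, x_r$.
For $\lambda \geq 1$, let $V_\lambda$ be the affinoid domain $\lambda^{-1} \leq |x_i| \leq \lambda$ ($i = 1, \ldots, r$) of the analytic torus.
Its spectral norm is
$$
\Big|\sum a_m x^m\Big|_\lambda = \max_m |a_m| \lambda^{\|m\|}, \qquad \|m\| := |m_1| + \cdots + |m_r|.
$$
The tube of $\Gm^r$ is $V_1$, and the $V_\lambda$ with $\lambda > 1$ are cofinal among its strict neighborhoods.
The formula shows that
\begin{equation} \label{hadamard}
|f|_{2^\theta} \leq |f|_1^{1-\theta}\, |f|_2^{\theta} \qquad (0 \leq \theta \leq 1).
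\end{equation}

We recall Berthelot's criterion (\cite{Berthelot}, 2.2.13 and 2.5; see also \cite{LeStumBook}).
Let $\nabla$ be an integrable connection on $\mathcal O_{V_2}^d$ and put $D_i := \nabla(\partial/\partial x_i)$.
Then $\nabla$ defines an overconvergent isocrystal provided that, for each $\eta < 1$ and all $\lambda > 1$ close enough to $1$, we have $|D^{[s]}e|_\lambda\, \eta^{\|s\|} \to 0$ for every $e \in \mathcal O(V_\lambda)^d$.

\bigskip

An \emph{integral cocharacter} is a homomorphism $\mu : \Gm \to \GL_d$ over $\V$.
We may write $\mu(t) = \sum_j t^j \pi_j$, with orthogonal projectors $\pi_j \in M_d(\V)$.
The $j$ such that $\pi_j \neq 0$ are the \emph{weights} of $\mu$, and we set $\dot\mu := \sum_j j \pi_j \in M_d(\V)$.

A \emph{letter} is a pair $(\mu, x_i)$ made of an integral cocharacter and a coordinate.
A \emph{word} is an infinite sequence of letters $(\mu_n, x_{i_n})_{n \geq 1}$ whose weights are bounded in absolute value by some integer $w$.
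A strictly increasing sequence of positive integers $(N_n)$ is \emph{lacunary} if $N_{n+1}/p^{N_n} \to \infty$.
Any subsequence of a lacunary sequence is lacunary.

Given a word and a lacunary sequence, we set $h_0 := 1$ and
$$
\gamma_n := \mu_n\big(x_{i_n}^{p^{N_n}}\big), \qquad h_n := \gamma_n \cdots \gamma_1 \in \GL_d(\V[x_1^{\pm 1}, \ldots, x_r^{\pm 1}]).
$$
The integrable connection $\nabla_n := h_n^{-1} \circ d \circ h_n$ has matrix
\begin{equation} \label{matrix}
h_n^{-1}dh_n = \sum_{m=1}^n p^{N_m}\, h_{m-1}^{-1} \dot\mu_m h_{m-1}\, \frac{dx_{i_m}}{x_{i_m}}.
\end{equation}

\begin{prop} \label{exist}
The matrices (\ref{matrix}) converge on $V_\lambda$ for every $\lambda$.
The limit $\nabla$ of the $\nabla_n$ is an integrable connection, and it defines a coefficient of rank $d$ on $\Gm^r$.
\end{prop}

\pf
The monomials $x^m$ occurring in $h_n^{\pm 1}$ satisfy
$$
\|m\| \leq w(p^{N_1} + \cdots + p^{N_n}) \leq 2wp^{N_n}.
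$$
Therefore, the coefficient of the $(n+1)$-th term of (\ref{matrix}) has $\lambda$-norm at most $p^{-N_{n+1}} \lambda^{4wp^{N_n}}$, and this tends to zero.
Integrability passes to the limit.

Let $B_s$ be the matrix whose columns are the images under $D^{[s]}$ of the basis vectors.
On $\mathcal O(V_1)^d$, the $h_n$ are isometries and $\partial^{[s]}$ has norm at most $1$.
Hence $D^{[s]} = \lim_n h_n^{-1} \partial^{[s]} h_n$ has norm at most $1$, and $|B_s|_1 \leq 1$.
If $C \geq 2$ bounds the norms of the $D_i$ on $\mathcal O(V_2)^d$, we also have $|B_s|_2 \leq (pC)^{\|s\|}$, because $|s!| \geq p^{-\|s\|}$.
For $\lambda = 2^\theta$, inequality (\ref{hadamard}) then gives $|B_s|_\lambda \leq (pC)^{\theta\|s\|}$.
Since $|\partial^{[j]}e|_\lambda \leq \lambda^{\|j\|}|e|_\lambda$, the Leibniz formula $D^{[s]}e = \sum_{j \leq s} B_{s-j}\, \partial^{[j]}e$ yields
$$
|D^{[s]}e|_\lambda \leq (pC)^{\theta\|s\|}\, |e|_\lambda.
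$$
Berthelot's condition is satisfied as soon as $(pC)^\theta \eta < 1$.
\epf

We call this coefficient the \emph{lacunary coefficient} of the word and the sequence.

A \emph{tensor construction} $W$ is a finite direct sum of tensor products of copies of $\V^d$ and of its dual.
If $E$ is a lacunary coefficient, then $W(E)$ is the lacunary coefficient obtained by composing all the cocharacters with $\GL_d \to \GL(W)$.

%
%
\section{The generic point}

In this section, $\mathcal C$ is a smooth projective curve over $\V$ with connected special fiber.
The local ring at the generic point of the special fiber defines an absolute value on the function field $K(\mathcal C)$, and we denote by $\mathcal E$ the completion.
This is the field of Dwork's generic point, seen as a point of the Berkovich curve.
We choose $z \in K(\mathcal C)$ with $|z| = 1$ whose reduction satisfies $d\bar z \neq 0$, and we put $\partial := d/dz$.
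Since $z$ is an \'etale coordinate at the generic point of the special fiber, the operators $\partial^{[j]}$ have norm at most $1$ on $\mathcal E$.

The \emph{degree} of a rational function is the degree of its polar divisor.

\begin{lem} \label{degree}
Let $f \in \mathcal E$, and let $g \in K(\mathcal C)$ have degree at most $\delta$.
Then there exists $b \in K$ such that
$$
|f - b| \leq \max\big(|f-g|,\ \delta\, |\partial f|\big).
$$
\end{lem}

\pf
We may assume that $g$ is not constant.
Choose a closed point $\bar a$ of the special fiber at which $z$ is an \'etale coordinate and to which no pole of $g$ specializes.
Lift it to $a \in \mathcal C(\V)$, and put $b := g(a)$.
Write $g - b = \beta g_0$ with $\beta \in K$ and $|g_0| = 1$.
Then $g_0$ has no pole, horizontal or vertical, through $\bar a$, and so it lies in the local ring of $\mathcal C$ at $\bar a$.

Its reduction $\bar g_0$ is nonzero and vanishes at $\bar a$, say to order $j \geq 1$.
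The degree of a residue extension is at most the degree of the field extension, and this applies to $K(\mathcal C)/K(g_0)$.
Hence $j \leq \deg \bar g_0 \leq \deg g_0 \leq \delta$.
The reduction of $\partial^{[j]}g_0$ does not vanish at $\bar a$, so that $|\partial^{[j]}g_0| = 1$.
Using $\partial^{[j]} = \frac 1j \partial^{[j-1]}\partial$, we get
$$
|g-b| = |\partial^{[j]}g| \leq \max\big(|f-g|,\ |\partial^{[j]}f|\big) \leq \max\big(|f-g|,\ \delta\,|\partial f|\big). \quad \Box
$$
\bigskip

Now, let $(\mu_n)$ be integral cocharacters with weights bounded by $w$, and let $(N_n)$ be a lacunary sequence.
Let $(u_n)$ be a sequence taking finitely many values in $K(\mathcal C)$, all of norm $1$ and with nonconstant reduction.
As before, we put
$$
\gamma_n := \mu_n\big(u_n^{p^{N_n}}\big), \qquad h_n := \gamma_n \cdots \gamma_1, \qquad \Delta_n := h_n^{-1} \circ \partial \circ h_n.
$$
The $h_n$ are isometries of $\mathcal E^d$.
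By formula (\ref{matrix}), the $\Delta_n$ converge to an operator $\Delta$, and $\Delta - \Delta_n$ is a matrix of norm at most $p^{-N_{n+1}}$.
We say that a cocharacter is \emph{recurrent} if it is equal to $\mu_n$ for infinitely many $n$.

\begin{prop} \label{lines}
Let $H \subset \GL_{d,K}$ be the group generated by the recurrent cocharacters, and assume that all the $\mu_n$ take their values in $H$.
Then every line $L \subset \mathcal E^d$ stable under $\Delta$ is spanned by an $H$-stable line of $K^d$.
\end{prop}

\pf
If two lines of $\mathcal E^d$ are spanned by vectors $v, v'$ of norm $1$, their distance is $\rho := |v \wedge v'|$.
This distance is ultrametric and invariant under the $\gamma_n$, and the subset $\mathbf P^{d-1}(K)$ of constant lines is complete.

\emph{First step: the distance from $h_nL$ to $\mathbf P^{d-1}(K)$ tends to zero.}
Let $v$ be a generator of $L$ of norm $1$, and let $0 < \varepsilon < 1$.
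Choose $v' \in K(\mathcal C)^d$ with $|v - v'| \leq \varepsilon$.
For a given $n$, put $y := h_nv$ and $y' := h_nv'$.
Since $v \wedge \Delta v = 0$, we have
$$
|y \wedge \partial y| = |v \wedge \Delta_nv| = |v \wedge (\Delta_n - \Delta)v| \leq p^{-N_{n+1}}.
$$
Choose an index $l$ with $|y_l| = 1$, and put $f_i := y_i/y_l$ and $g_i := y'_i/y'_l$.
Then
$$
|\partial f_i| \leq p^{-N_{n+1}} \quad \textrm{and} \quad |f_i - g_i| \leq \varepsilon.
$$
Let $Z$ be an effective divisor on $\mathcal C_K$ bounding the poles of all the $u_m^{\pm 1}$ and of the coordinates of $v'$.
The poles of the coordinates of $y'$ are bounded by $(2wp^{N_n}+1)Z$.
Hence the $g_i$ have degree at most $\delta_n := (2wp^{N_n}+1)\deg Z$.
For $n$ large, we have $\delta_n p^{-N_{n+1}} \leq \varepsilon$.
Lemma \ref{degree} then shows that each $f_i$ is within $\varepsilon$ of a constant, so that $h_nL$ is within $\varepsilon$ of a constant line.

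We may therefore choose $c_n \in \mathbf P^{d-1}(K)$ with $\rho(h_nL, c_n) \to 0$.
It follows that $\rho(\gamma_nc_{n-1}, c_n) \to 0$.

\emph{Second step: the $c_n$ converge to an $H$-stable line.}
Let $a, b \in \V^d$ be generators of norm $1$ of $c_{n-1}$ and $c_n$.
Then $\mu_n(t)a \wedge b$ is a Laurent polynomial in $t$ with coefficients in $\bigwedge^2 \V^d$.
The reduction of $u_n^{p^{N_n}}$ is transcendental over $k$.
The norm of our polynomial at $t = u_n^{p^{N_n}}$ is thus the maximum of the norms of its coefficients.
Consequently,
$$
\rho(\mu_n(t)c_{n-1}, c_n) \leq \rho(\gamma_nc_{n-1}, c_n) \qquad \textrm{for all } t \in \V^\times.
$$
Taking $t = 1$, we see that $\rho(c_{n-1}, c_n) \to 0$, and the $c_n$ have a limit $c$.
If $\mu$ is recurrent, we pass to the limit along the indices $n$ with $\mu_n = \mu$, and we obtain $\mu(t)c = c$ for all $t \in \V^\times$.
Since $\V^\times$ is Zariski dense in $\Gm$, the line $c$ is stable under $H$.

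Finally, all the $\mu_n$ have their values in $H$, so that $h_nc = c$.
Hence $\rho(L,c) = \rho(h_nL, c) \to 0$, which means that $L = c$.
\epf

%
%
\section{Monodromy groups}

The fiber of a lacunary coefficient at a point of $\Gm^r(k)$ is identified with $K^d$ by lifting this point to $\Gm^r(\V)$.
We always lift a coordinate equal to $1$ to $1$.

\begin{prop} \label{group}
Let $E$ be the lacunary coefficient of a word $(\mu_n, x_{i_n})$, and let $I \subset \{1, \ldots, r\}$ contain $i_n$ for infinitely many $n$.
Consider the subsequence of the $\mu_n$ with $i_n \in I$.
Let $H$ be the group generated by its recurrent cocharacters, and assume that all its terms take their values in $H$.

Let $Y$ be a smooth connected variety and $u = (u_1, \ldots, u_r) : Y \to \Gm^r$ a morphism such that $u_i$ is nonconstant for $i \in I$ and $u_i = 1$ for $i \notin I$.
Then $G(u^*E) = H$.
\end{prop}

\pf
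We will use twice Chevalley's theorem: any closed subgroup of $\GL_{d,K}$ is the stabilizer of a line in $W_K$ for some tensor construction $W$.

The morphism $u$ factors through the subtorus defined by $x_i = 1$ for $i \notin I$.
On this subtorus, the letters with $i_n \notin I$ disappear, and $E$ becomes the lacunary coefficient of the remaining letters and of the corresponding subsequence of $(N_n)$.
We may therefore assume that $I = \{1, \ldots, r\}$.

All the $h_n$ then have their values in $H$.
A line of $W_K$ which is stable under $H$ spans a submodule stable under all the $\nabla_n$, hence under $\nabla$.
It thus defines a subobject of $W(E)$.
This shows that $G(u^*E) \subset G(E) \subset H$.

Since $H$ is connected, it remains to prove that $\dim G(u^*E) \geq \dim H$.
For this, we may change the base point and replace $Y$ by any smooth connected variety mapping to it.
In an affine open subset of $Y$, there are two points which are separated by every $u_i$, and there is an irreducible curve through these two points.
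We may therefore assume that $Y$ is a curve.

Lift its smooth compactification to a curve $\mathcal C$ over $\V$, and lift the $u_i$ to elements of $K(\mathcal C)$ of norm $1$.
After shrinking $Y$, these liftings define a morphism from the tube $]Y[$ to $V_1$.
The realization of $u^*E$ on $]Y[$ is the inverse image of $\nabla$, and it induces on $\mathcal E^d$ the operator $\Delta$ of the previous section.

Now $G(u^*E)$ is the stabilizer of a line $L_0 \subset W_K$.
This line is the fiber of a subobject of rank one of $W(u^*E)$, which gives a horizontal subbundle $\mathcal L \subset W \otimes \mathcal O_{]Y[}$.
By Proposition \ref{lines}, applied in $\GL(W)$, there is an $H$-stable line $c \subset W_K$ such that $\mathcal L$ and $c \otimes \mathcal O_{]Y[}$ coincide over $\mathcal E$.
As $\mathcal O(]Y[)$ embeds into $\mathcal E$, these two subbundles are equal.
Thus $L_0 = c$, and $H \subset G(u^*E)$.
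\epf

We denote by $\epsilon_i$ the cocharacter which acts by $t$ on the $i$-th basis vector and trivially on the other ones.
For $i \neq j$, we denote by $e_{ij}(a)$ the elementary matrix with entry $a$ in position $(i,j)$, and by $U_{ij}$ the corresponding root subgroup.
For $a \in \V$, we set
$$
\epsilon_{ij}^a(t) := e_{ij}(a)\,\epsilon_i(t)\,e_{ij}(-a).
$$
This is an integral cocharacter with weights $0$ and $1$.
Since $\epsilon_i(t)e_{ij}(a)\epsilon_i(t)^{-1} = e_{ij}(at)$, we have
\begin{equation} \label{commutator}
\epsilon_i(t)\,\epsilon_{ij}^a(t)^{-1} = e_{ij}\big(a(t-1)\big).
\end{equation}
In particular, the group generated by $\epsilon_i$ and $\epsilon_{ij}^1$ contains $U_{ij}$.

\begin{cor} \label{example}
There exists a simple coefficient $F$ of rank two on $\Gm^2$ whose restriction to $\Gm \times \{1\}$ is not semisimple.
\end{cor}

\pf
Call the coordinates $x$ and $y$, and repeat periodically the four letters
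$$
(\epsilon_1, x), \quad (\epsilon_{12}^1, x), \quad (\epsilon_2, y), \quad (\epsilon_{21}^1, y).
$$
By Proposition \ref{group}, the monodromy group is $\GL_2$ on $\Gm^2$.
On $\Gm \times \{1\}$, it is the group of matrices $\left(\begin{smallmatrix} * & * \\ 0 & 1 \end{smallmatrix}\right)$, which has exactly one stable line.
\epf

\textbf{Remark : } The connection of $F$ is defined over $\mathbf Q_p$.
On $\Gm \times \{1\}$, its matrix is triangular with diagonal entries $\alpha\, dx/x$ and $0$, where $\alpha$ is the sum of the $p^{N_n}$ over the letters involving $x$.
This is the Liouville exponent mentioned in the warning.

\bigskip

An affine variety may have no nonconstant unit.
We will produce units by means of the morphism
$$
\phi : \Gm \to \mathbf A^1, \qquad x \mapsto x^p + x^{-1} - 2.
$$
It is finite of degree $p+1$, it is \'etale because its derivative is $-x^{-2}$, and $\phi(1) = 0$.

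Let us call \emph{toral} a subgroup of $\GL_{d,K}$ which is generated by integral cocharacters.
Finitely many of them then suffice, for reasons of dimension.

\bigskip

\textbf{Example : } A connected group $H \subset \GL_{d,K}$ is toral if it is generated, as a closed normal subgroup, by a torus $T$ of diagonal matrices.
Indeed, $H(K) \cap \GL_d(\V)$ is Zariski dense in $H$, so the conjugates of $T$ by its elements generate a normal subgroup.
This covers the split reductive groups and their standard parabolic subgroups, in any faithful representation with a basis of weight vectors.

\begin{thm} \label{config}
Let $X$ be an affine variety and $Z_1, \ldots, Z_r$ distinct irreducible closed subvarieties of positive dimension.
Let $H_1, \ldots, H_r \subset \GL_{d,K}$ be toral subgroups such that $H_i \subset H_j$ whenever $Z_i \subset Z_j$.

Then there exist a finite \'etale covering $X' \to X$, a coefficient $E$ of rank $d$ on $X'$ and, for each $j$, an irreducible component $Z'_j$ of the inverse image of $Z_j$, such that the monodromy group of $E$ on the smooth locus of $Z'_j$ is $H_j$.
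\end{thm}

\pf
Fix $i$, and consider the ideal of the union of those $Z_j$ which do not contain $Z_i$.
Its image in $\mathcal O(Z_i)$ is a nonzero ideal, and so it has infinite dimension over $k$.
Hence there exists $t_i \in \mathcal O(X)$ which is nonconstant on $Z_i$ and vanishes on every $Z_j$ not containing $Z_i$.
We define $X' \subset X \times \Gm^r$ by the equations $\phi(x_i) = t_i$.

For each $j$, let $I_j := \{i,\ Z_i \subset Z_j\}$.
If $i \notin I_j$, then $t_i = 0$ on $Z_j$.
The conditions $x_i = 1$ for $i \notin I_j$ therefore define an open and closed part of the inverse image of $Z_j$, which maps onto $Z_j$.
Let $Z'_j$ be one of its irreducible components.
For $i \in I_j$, the function $t_i$ is nonconstant on $Z_j$, and so $x_i$ is nonconstant on $Z'_j$.

Choose a nonempty finite set $M_i$ of integral cocharacters generating $H_i$, and repeat periodically all the letters $(\mu, x_i)$ with $1 \leq i \leq r$ and $\mu \in M_i$.
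Let $E$ be the inverse image on $X'$ of the resulting lacunary coefficient.
By Proposition \ref{group}, its monodromy group on the smooth locus of $Z'_j$ is generated by the $H_i$ with $i \in I_j$.
This group is $H_j$.
\epf

%
%
\section{Pencils} \label{pencils}

We now prescribe infinitely many groups at once.
The coordinates on $\Gm^2$ are $x$ and $y$.
If $E$ is a coefficient on $\Gm^2$ and $c \in \overline{\mathbf F}_p^\times \subset k^\times$, we denote by $E_c$ its restriction to the curve $y = c$.
It is computed by substituting for $y$ the Teichm\"uller lifting $[c]$.

\begin{thm} \label{pencil}
For each $c \in \overline{\mathbf F}_p^\times$, let $H_c \subset \GL_{d,K}$ be a connected closed subgroup containing the diagonal torus.
Then there exists a coefficient $E$ of rank $d$ on $\Gm^2$ such that $G(E) = \GL_d$ and $G(E_c)$ is conjugate to $H_c$ for every $c$.
\end{thm}

\pf
The Lie algebra of $H_c$ is stable under the diagonal torus.
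Hence $H_c$ is generated by this torus and the $U_{ij}$ that it contains.
Put $a_{ij}(c) := 1$ if $U_{ij} \subset H_c$, and $a_{ij}(c) := 0$ otherwise.
By (\ref{commutator}), the group $H_c$ is generated by the cocharacters
\begin{equation} \label{generators}
\epsilon_i \quad \textrm{and} \quad \epsilon_{ij}^{a_{ij}(c)} \qquad (i \neq j).
\end{equation}

The \emph{value} of a finite string of letters $(\nu_1, y), \ldots, (\nu_m, y)$ will be the matrix $\nu_m(y) \cdots \nu_1(y)$.
Formula (\ref{commutator}) with $t = y^m$ reads
$$
e_{ij}\big(a(y^m-1)\big) = \epsilon_i(y)^m\, \big(\epsilon_{ij}^a(y)^{-1}\big)^m.
$$
It follows that, if $Q \in \V[y]$ satisfies $Q(1) = 0$, then $e_{ij}(Q(y))$ is the value of a string $S_{ij}(Q)$ of letters in $y$ with weights in $\{-1, 0, 1\}$.
For any $P \in \V[y]$, we let $B_{ij}(P)$ be the string
$$
S_{ij}\big(P(1) - P\big), \quad \big(\epsilon_{ij}^{P(1)}, x\big), \quad S_{ij}\big(P - P(1)\big).
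$$

Enumerate $\overline{\mathbf F}_p^\times$ as $c_1, c_2, \ldots$.
The differences of distinct Teichm\"uller liftings are units.
By Lagrange interpolation, there exist polynomials $P_{ij,s} \in \V[y]$ with
$$
P_{ij,s}([c_l]) = a_{ij}(c_l) \qquad \textrm{for } l \leq s.
$$
Our word is made of successive rounds.
Round $s$ consists of
\begin{enumerate}
\item the letters $(\epsilon_i, x)$ for all $i$;
\item the strings $B_{ij}(P_{ij,s})$ for all $i \neq j$;
\item the pairs of consecutive letters $(\nu, y), (\nu^{-1}, y)$, where $\nu$ runs through all the $\epsilon_i$ and $\epsilon_{ij}^1$.
\end{enumerate}
All weights are bounded by $1$.
We take $N_1 := 1$ and $N_{n+1} := (n+1)!\, p^{N_n}$, and we let $E$ be the corresponding lacunary coefficient.
Because of the third part of each round, the recurrent cocharacters generate $\GL_d$.
Proposition \ref{group} gives $G(E) = \GL_d$.

Now fix $c = c_l$.
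Since $n!$ divides $N_n$, we have $[c]^{p^{N_n}} = [c]$ for $n$ large.
Choose $n_0$, the end of a round of index at least $l$, such that this equality holds for all $n > n_0$.
Let us substitute $y = [c]$ in the factors $\gamma_n$ with $n > n_0$.
The pairs of the third kind cancel.
If the letter in $x$ of the string $B_{ij}(P_{ij,s})$ has position $n$, then the product of the factors of this string becomes
$$
\epsilon_{ij}^{P_{ij,s}([c])}\big(x^{p^{N_n}}\big) = \epsilon_{ij}^{a_{ij}(c)}\big(x^{p^{N_n}}\big).
$$
Thus, whenever $n > n_0$ is the end of a round, we have
$$
h_n(x, [c]) = h'(x)\, h_{n_0}(x, [c]),
$$
where $h'$ is a partial product for the word in $x$ which repeats periodically the cocharacters (\ref{generators}), and for a fixed subsequence of $(N_n)$.
Passing to the limit, we see that the matrix $h_{n_0}(x, [c]) \in \GL_d(\V[x^{\pm 1}])$ is an isomorphism from $E_c$ to the lacunary coefficient of this periodic word.
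The monodromy group of the latter is $H_c$, by Proposition \ref{group}.
\epf

\begin{cor} We have the following results :
\begin{enumerate}
\item Any subset of $\overline{\mathbf F}_p^\times$ is the set of those $c$ for which $E_c$ is semisimple, for some simple coefficient $E$ of rank two on $\Gm^2$.
\item Any function $b : \overline{\mathbf F}_p^\times \to \{1, \ldots, d\}$ is of the form
$$
b(c) = \dim_K H^0_{\mathrm{rig}}\big(\Gm, \mathcal End(E)_c\big)
$$
for some simple coefficient $E$ of rank $d$ on $\Gm^2$.
\end{enumerate}
\end{cor}

\pf
For the first assertion, take for $H_c$ the diagonal torus when $c$ belongs to the subset, and a Borel subgroup containing it otherwise.
For the second one, take a group of block diagonal matrices with $b(c)$ blocks.
\epf

If $b$ takes two values infinitely often, there is no dense open subset of the base on which these dimensions are constant.
Hence no theory of constructible coefficients on the overconvergent site can contain all modules of finite presentation and have direct images that generically commute with base change, even in degree zero.

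%
%
\section{Semisimplicity}

We first carry the example of Corollary \ref{example} to the affine plane.

\begin{lem} \label{plane}
There exists a semisimple coefficient $E$ on $\mathbf A^2$ whose restriction to $\mathbf A^1 \times \{0\}$ is not semisimple.
\end{lem}

\pf
Let $F$ be as in Corollary \ref{example}, and put $E := (\phi \times \phi)_*F$.
It is semisimple by Lemma \ref{etale}.
Since $\phi(1) = 0$, base change shows that the restriction of $E$ to $\mathbf A^1 \times \{0\}$ has $\phi_*(F_{|\Gm \times \{1\}})$ as a direct summand.
By Lemma \ref{etale} again, this summand is not semisimple.
\epf

\begin{thm} \label{main}
Let $f : Y \to X$ be a morphism of smooth connected varieties with $X$ affine.
The following conditions are equivalent :
\begin{enumerate}
\item For every semisimple coefficient $E$ on $X$, the coefficient $f^*E$ is semisimple.
\item The morphism $f$ is dominant or constant.
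\end{enumerate}
\end{thm}

\pf
If $f$ is constant, then $f^*E$ is a trivial coefficient.
If $f$ is dominant, we apply Proposition \ref{dominant}.

Assume now that $f$ is neither dominant nor constant, and let $Z$ be the closure of its image.
Since $X$ is affine, we can find $u, t \in \mathcal O(X)$ such that $u$ is nonconstant on $Z$, and $t$ is nonzero but vanishes on $Z$.
The morphism $\psi := (u,t) : X \to \mathbf A^2$ is dominant.
Indeed, the closure of its image is irreducible, contains the line $\mathbf A^1 \times \{0\}$, and is not contained in this line.

Let $E$ be as in Lemma \ref{plane}.
By Proposition \ref{dominant}, the coefficient $\psi^*E$ is semisimple.
On the other hand, $\psi \circ f$ factors through a dominant morphism $Y \to \mathbf A^1 \times \{0\}$.
The same proposition then shows that $f^*\psi^*E$ is not semisimple.
\epf

\textbf{Remark : } The purity of connections and of $\ell$-adic sheaves enters semisimplicity theorems through three properties: simple objects are pure (up to a twist), inverse images of pure objects are pure, and pure objects are geometrically semisimple.
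The theorem shows that no class of modules of finite presentation on the overconvergent sites of smooth varieties has all three.
A $p$-adic form of Kashiwara's conjecture must therefore restrict the coefficients or the varieties.

\end{document}
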